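\documentclass[10pt,a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\title[Property (T) and quasi-isometries of acylindrically hyperbolic groups]{Property (T) is not invariant under quasi-isometry of acylindrically hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{20F65, 20F67, 22D55, 94B05}
\keywords{Property (T), quasi-isometry, acylindrically hyperbolic groups, triangles of groups, expander codes}

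\begin{document}

\begin{abstract}
We construct two bi-Lipschitz equivalent, finitely presented, acylindrically hyperbolic groups, of which one has Kazhdan's property (T) and the other maps onto $\ZZ$. In particular, property (T) is not a quasi-isometry invariant among groups with trivial amenable radical, nor among $C^*$-simple groups. The construction uses an expander code over the integers, whose local checks are produced in Appendix~A.
\end{abstract}
\maketitle

Property (T) and the Haagerup property are both preserved by measure equivalence (ME), and neither is preserved by quasi-isometry (QI). The standard counterexamples are the following.
\begin{itemize}
\item For property (T): a Kazhdan group $\Gamma$ may have a central extension by $\ZZ$ which is Kazhdan and yet quasi-isometric to $\Gamma\times\ZZ$. This goes back to Gersten and Raghunathan, see \cite[Section 3.6]{BHV}.
\item For the Haagerup property: Carette \cite{Car}, building on work of Cornulier--Valette and of Whyte, found a counterexample among fundamental groups of graphs of $\ZZ^2$'s.
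\end{itemize}

Both constructions exploit an infinite abelian subgroup which is normal or commensurated. One may therefore hope that invariance is restored by negative curvature, which forbids such subgroups. In particular, it is a well-known open problem whether property (T) is a QI invariant among hyperbolic groups.

The same problem can be posed in the larger class of acylindrically hyperbolic groups. There the Haagerup property is easily dealt with, by taking the free product of each of Carette's groups with $\ZZ$ (see \cite{PW}). Nothing of the kind is available for property (T), as Kazhdan groups do not split. In fact, all published counterexamples for property (T) that we are aware of have an infinite abelian normal subgroup. We show that acylindrical hyperbolicity does not restore invariance.

\begin{theorem}\label{thm:main}
There are finitely presented acylindrically hyperbolic groups $G$ and $H$, and a bi-Lipschitz bijection between them, such that $G$ has property (T) and $H$ maps onto $\ZZ$.
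\end{theorem}

\begin{corollary}\label{cor:main}
Property (T) is not a QI invariant among finitely presented groups which are $C^*$-simple, are not inner amenable, have trivial amenable radical, and have no infinite amenable commensurated subgroup.
\end{corollary}

Our groups contain $\ZZ^2$, so the problem for hyperbolic groups is not settled here.

We start from the classical pair of central extensions (Section~\ref{sec:central}), and let both act on one and the same group $N$, in such a way that the centre acts non-trivially and the two actions differ by a bounded error. The difficulty is to do this without losing property (T). It is overcome with an infinite, integral version of the expander codes of Tanner \cite{Tan} and Sipser--Spielman \cite{SS} (Sections~\ref{sec:code} and~\ref{sec:D}). The code has few enough checks to absorb the cocycle of the central extension, and enough of them to exclude sparse invariant random codewords.

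The group $N$ is defined in Section~\ref{sec:triangle} by a negatively curved triangle of groups. This triangle is modelled on the Kac--Moody--Steinberg groups of Ershov--Jaikin-Zapirain \cite{EJ} and Caprace--Conder--Kaluba--Witzel \cite{CCKW}, with one root group replaced by a group built from the code. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}.

\subsection{Definitions}\label{sec:defs}
All groups are discrete unless they are specified as Lie groups.

\begin{definition} Let $G$ be a countable group.
\begin{itemize}
\item Given $X\subset G$, a unit vector $\xi$ of a unitary representation is \textbf{$(X,\eps)$-invariant} if $\|g\xi-\xi\|\le\eps$ for all $g\in X$. The set $X$ has \textbf{relative property (T)} if for every $\eps>0$ there are a finite set $F\subset G$ and $\eps'>0$ such that all $(F,\eps')$-invariant unit vectors are $(X,\eps)$-invariant. The case $X=G$ is \textbf{property (T)}.
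\item Let $G$ act by isometries on a hyperbolic space with basepoint $y$. A loxodromic element $g$ is \textbf{WPD} \cite{BF} if for every $\eps>0$ there is $n$ such that only finitely many elements of $G$ move both $g^{-n}y$ and $g^ny$ by at most $\eps$. The group $G$ is \textbf{acylindrically hyperbolic} if it is not virtually cyclic and has such an action with a WPD element; see \cite[Theorem 1.2]{Osin} for the equivalence with other definitions.
\end{itemize}
\end{definition}

We use the following standard facts (see \cite{BHV}). Subsets of Kazhdan subgroups have relative property (T), and so do finite products of subsets with relative property (T). If $K$ is a subgroup, a $(K,\eps)$-invariant vector lies within $\eps$ of a $K$-fixed vector. If a normal subgroup $K$ has relative property (T) and $G/K$ has property (T), then $G$ has property (T). We also need the following result.

\begin{theorem}[{Shalom \cite[Theorem 6.7]{Sha}}]\label{thm:shalom}
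Every finitely generated Kazhdan group is a quotient of a finitely presented Kazhdan group.
\end{theorem}

For us, a \textbf{triangle of groups} consists of three groups $E_1,E_2,E_3$ and, for each pair $a<b$, a group $E_{ab}$ generated by embedded copies of $E_a$ and $E_b$. Its \textbf{coset graph} at $ab$ has vertex set $E_{ab}/E_a\sqcup E_{ab}/E_b$ and edge set $E_{ab}$. A cycle of length $2n$ in this graph gives a relation $g_1h_1\cdots g_nh_n=1$ with $g_i\in E_a\setminus\{1\}$ and $h_i\in E_b\setminus\{1\}$.

\begin{theorem}[{Gersten--Stallings \cite{Sta}, see \cite[Theorem II.12.28]{BH}}]\label{thm:GS}
Assume that the coset graph at $ab$ has girth at least $2r_{ab}$, where $\sum 1/r_{ab}<1$. Then the groups $E_{ab}$ embed in the direct limit $N$ of the triangle. Let $Y$ be the triangle complex with faces indexed by $N$, edges by the cosets $N/E_a$ and vertices by the cosets $N/E_{ab}$. Its vertex links are the coset graphs. If each face is given the shape of the hyperbolic triangle with angles $\pi/r_{ab}$, then $Y$ is a complete $\mathrm{CAT}(-1)$ space.
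\end{theorem}

\subsection{Two central extensions}\label{sec:central}
Let $\Gamma=\Sp_4(\ZZ)$, equipped with a word metric. Let $Q_1$ be its preimage in the universal cover of $\Sp_4(\RR)$, and let $Q_2=\Gamma\times\ZZ$. Each $Q_j$ is a finitely presented central extension of $\Gamma$ by an infinite cyclic group $\langle z\rangle$; we write $q\mapsto\bar q$ for the projection to $\Gamma$. The groups $\Gamma$ and $Q_1$ have property (T) \cite[Sections 1.7 and 3.5]{BHV}. The next lemma is classical.

\begin{lemma}\label{lem:section}
There are set-theoretic sections $\sigma_j\colon\Gamma\to Q_j$, with $\sigma_2$ a homomorphism, such that $\{\sigma_j(\gamma)^{-1}\sigma_j(\gamma s):\gamma\in\Gamma\}$ is finite for each $s\in\Gamma$. The bijection
\[\varphi\colon Q_1\to Q_2,\qquad \sigma_1(\gamma)z^n\mapsto\sigma_2(\gamma)z^n\]
is bi-Lipschitz.
\end{lemma}

\begin{proof}
Put $\sigma_2(\gamma)=(\gamma,0)$. Write the Iwasawa decomposition as $\Sp_4(\RR)=BK$, with $B$ contractible and $K$ compact. Lift $B$ to the universal cover by a continuous homomorphism $b\mapsto\tilde b$, and lift $K$ by any section $\kappa\mapsto\tilde\kappa$ with relatively compact image. For $\gamma=b\kappa$, put $\sigma_1(\gamma)=\tilde b\tilde\kappa$. If $\gamma s=b'\kappa'$, then $b^{-1}b'$ lies in the compact set $B\cap KsK$. Hence $\sigma_1(\gamma)^{-1}\sigma_1(\gamma s)$ stays in a relatively compact subset of the discrete subgroup $Q_1$.

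For $q\in Q_1$ and a fixed $s\in Q_1$ we have $\varphi(q)^{-1}\varphi(qs)=\sigma_2(\bar s)z^\nu$, where $z^\nu=\sigma_1(\bar q\bar s)^{-1}\sigma_1(\bar q)s$ takes finitely many values. So $\varphi$ is Lipschitz. The argument for $\varphi^{-1}$ is the same.
\end{proof}

\subsection{An expander code over the integers}\label{sec:code}
If $A$ is a matrix and $J$ is a set of column indices, we write $A_J$ for the corresponding submatrix and $J^c$ for the complement of $J$. The following is proved in Appendix~A.

\begin{proposition}\label{prop:matrix}
There is $\delta\in(0,1)$ such that, for every large enough $k$, there is an integer $r\times k$ matrix $A$ with $1\le r<k/2$ which satisfies the following whenever $|J|\le\delta k$.
\begin{itemize}
\item[(a)] $A_J$ has a left inverse with integer entries.
\item[(b)] $A_{J^c}\colon\ZZ^{J^c}\to\ZZ^r$ is onto.
\item[(c)] For each $w\in\RR^J$ there is $w'\in\RR^{J^c}$ with $A_Jw+A_{J^c}w'=0$ and $\|w'\|_\infty\le\frac12\|w\|_\infty$.
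\end{itemize}
\end{proposition}

Since $\Gamma$ has property (T), there are arbitrarily long lists $s_1,\dots,s_k$ of elements of $\Gamma$, repetitions allowed, such that
\begin{equation}\label{eq:gap}
\Big\|\frac1k\sum_{i=1}^k\pi(s_i)\Big\|\le\frac\delta2
\end{equation}
for every unitary representation $\pi$ of $\Gamma$ without non-zero fixed vectors. (List all words of a given large length in a finite symmetric generating set containing $1$.) We fix such a list, together with a matrix $A=(a_{\ell i})$ as in Proposition~\ref{prop:matrix}.

Consider the bipartite graph with vertex set $\cV=\Gamma\times\{0,1\}$ and edge set $\cE=\Gamma\times\{1,\dots,k\}$, where the edge $(\gamma,i)$ joins $(\gamma,0)$ to $(\gamma s_i,1)$. The group $\Gamma$ acts freely on it by left translations. The edges at a vertex $v$ are $e_1(v),\dots,e_k(v)$, where
\[e_i(\gamma,0)=(\gamma,i),\qquad e_i(\gamma,1)=(\gamma s_i^{-1},i).\]
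For an abelian group $T$, define the $\Gamma$-equivariant \textbf{check map}
\[\partial\colon T^{\cE}\to(T^r)^{\cV},\qquad(\partial w)(v)_\ell=\sum_{i=1}^ka_{\ell i}\,w(e_i(v)).\]
Elements of its kernel are called \textbf{codewords}.

\begin{lemma}\label{lem:solve}
For every bounded $f\colon\cV\to\ZZ^r$ there is a bounded $w\colon\cE\to\ZZ$ with $\partial w=f$.
\end{lemma}

\begin{proof}
We first work at a single vertex. Let $|J|\le\delta k$, let $w\in\ZZ^J$, and let $f_0$ be a value of $f$. Consider the equation $A_Jw+A_{J^c}w'=f_0$. By (b) and (c), it has a real solution with $\|w'\|_\infty\le\frac12\|w\|_\infty+b'$, where $b'$ depends only on $J$ and $f_0$. By (b) it also has integer solutions. These form a translate of $\ZZ^{J^c}\cap\ker A_{J^c}$, which is a cocompact lattice in the real kernel of $A_{J^c}$. There are finitely many choices for $J$ and $f_0$. So there is a constant $b$, depending only on $A$ and $f$, such that the equation always has an integer solution with
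\begin{equation}\label{eq:contract}
\|w'\|_\infty\le\tfrac12\|w\|_\infty+b.
\end{equation}

Now let $S=(S_0\times\{0\})\cup(S_1\times\{1\})$ be a finite set of vertices. Applying \eqref{eq:gap} to the right regular representation, we see that $S$ spans at most $\frac\delta2k\sqrt{|S_0||S_1|}$ edges. Hence some vertex of $S$ lies on at most $\delta k$ of them. By induction, $S$ can be ordered so that each vertex has at most $\delta k$ edges leading to earlier vertices of $S$.

Go through $S$ in this order. At each vertex $v$, assign integers to the edges at $v$ which have no value yet, so that $(\partial w)(v)=f(v)$. By \eqref{eq:contract}, all values can be kept in $[-2b,2b]$. Finally, let $S$ exhaust $\cV$ and take a pointwise limit along a subsequence.
\end{proof}

The next lemma is a measured form of the distance estimate of \cite{SS}.

\begin{lemma}\label{lem:distance}
Let $T$ be a compact metrizable abelian group. Let $\mu$ be a $\Gamma$-invariant probability measure on the group of codewords in $T^{\cE}$, with $\mu(\{0\})=0$. For $v\in\cV$, let $B_v$ be the set of codewords which are non-zero on some edge at $v$. Then $\mu(B_{(1,0)})\ge\delta^2/4$.
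\end{lemma}

\begin{proof}
By the ergodic decomposition we may assume that $\mu$ is ergodic. Put
\[b_0=\mu(B_{(1,0)}),\qquad b_1=\mu(B_{(1,1)}),\qquad \alpha=\frac1k\sum_i\mu\{\chi:\chi(1,i)\ne0\}.\]
Both $b_0$ and $b_1$ are positive, since $\mu$ is invariant and not concentrated at $0$. By (a), a codeword in $B_v$ is non-zero on more than $\delta k$ edges at $v$. By invariance, the expected number of such edges is $\alpha k$ for every $v$. Hence $\alpha\ge\delta\max(b_0,b_1)\ge\delta\sqrt{b_0b_1}$.

On the other hand, $\chi(1,i)\neq0$ implies $\chi\in B_{(1,0)}\cap s_iB_{(1,1)}$. Applying \eqref{eq:gap} to the functions of mean zero in $L^2(\mu)$, we get
\[\alpha\le\frac1k\sum_i\mu\big(B_{(1,0)}\cap s_iB_{(1,1)}\big)\le b_0b_1+\frac\delta2\sqrt{b_0b_1}.\]
Therefore $b_0\ge b_0b_1\ge\delta^2/4$.
\end{proof}

\subsection{Groups attached to the code}\label{sec:D}
Fix a non-zero vector $m\in\ZZ^k$ with $Am=0$, and put $R_0=2\max_i|s_i|$. Let $j\in\{1,2\}$, let $R_0\le R\le\infty$, and let $U$ be a free abelian group of finite rank.

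\begin{definition}
The group $D_{j,R}(U)$ has generators $\tau(u)$ and $[q,i,u]$, for $u\in U$, $q\in Q_j$ and $1\le i\le k$, subject to the following relations.
\begin{itemize}
\item[(D1)] The maps $u\mapsto\tau(u)$ and $u\mapsto[q,i,u]$ are homomorphisms, and each $\tau(u)$ is central.
\item[(D2)] $[qz,i,u]=[q,i,u]\,\tau(m_iu)$.
\item[(D3)] $[q,i,u]$ commutes with $[q',i',u']$ whenever $|\bar q^{\,-1}\bar q'|\le R$.
\item[(D4)] $\prod_i[q,i,a_{\ell i}u]=1$ and $\prod_i[q\sigma_j(s_i)^{-1},i,a_{\ell i}u]=1$, for $1\le\ell\le r$.
\end{itemize}
\end{definition}

The factors of each product in (D4) commute, because $R\ge R_0$. The group $Q_j$ acts on $D_{j,R}(U)$ by left multiplication on the index $q$, fixing each $\tau(u)$. The construction is functorial: a homomorphism $U\to U'$ induces a $Q_j$-equivariant homomorphism $D_{j,R}(U)\to D_{j,R}(U')$, which we denote by the same letter. The zero map induces the trivial homomorphism.

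\begin{lemma}\label{lem:fp}
If $R<\infty$, then $D_{j,R}(U)\rtimes Q_j$ is finitely presented.
\end{lemma}

\begin{proof}
To a finite presentation of $Q_j$, add generators $\tau(u)$ and $[1,i,u]$ for $u$ in a basis of $U$. Extend these symbols additively in $u$, and set $[q,i,u]=q[1,i,u]q^{-1}$. For $u,u'$ in the basis, impose the following finitely many relations: $\tau(u)$ commutes with all generators; (D2) and (D4) hold for $q=1$; and (D3) holds for $q=1$ and $q'=\sigma_j(\gamma)$ with $|\gamma|\le R$. Conjugating gives (D2) for all $q$. As the $\tau(u)$ are central, (D3) then holds for $q=1$ and all $q'=\sigma_j(\gamma)z^n$ with $|\gamma|\le R$. The remaining relations follow by conjugation and additivity.
\end{proof}

For an edge $e=(\gamma,i)$, write $X_e(u)=[\sigma_j(\gamma),i,u]$.

\begin{lemma}\label{lem:theta}
There is a bounded function $w\colon\cE\to\ZZ$ such that, for all $R$ and $U$, the formulas
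\[\theta(\tau(u))=\tau(u),\qquad\theta([q,i,u])=[\varphi(q),i,u]\,\tau\big(w(\bar q,i)u\big)\]
define an isomorphism $\theta\colon D_{1,R}(U)\to D_{2,R}(U)$. It is natural in $U$.
\end{lemma}

\begin{proof}
Use (D2) to eliminate all generators other than the $\tau(u)$ and the $X_e(u)$. The relations (D1) and (D3) then take a form which does not depend on $j$. Define integers $\nu^j_i(\gamma)$ by
\[\sigma_j(\gamma)\sigma_j(s_i)^{-1}=\sigma_j(\gamma s_i^{-1})z^{\nu^j_i(\gamma)}.\]
They vanish for $j=2$, and they are bounded for $j=1$ by Lemma~\ref{lem:section}. Since $Am=0$, the relations (D4) do not change when $q$ is replaced by $qz$. Thus they amount to
\begin{equation}\label{eq:checks}
\prod_iX_{e_i(v)}(a_{\ell i}u)=\tau\big(f_j(v)_\ell\,u\big)\qquad(v\in\cV,\ 1\le\ell\le r),
\end{equation}
where $f_j(\gamma,0)=0$ and $f_j(\gamma,1)_\ell=-\sum_ia_{\ell i}m_i\nu^j_i(\gamma)$. In particular, $f_2=0$ and $f_1$ is bounded.

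Lemma~\ref{lem:solve} provides a bounded $w$ with $\partial w=f_1$. The invertible substitution $X_e(u)\mapsto X_e(u)\tau(w(e)u)$ turns the presentation for $j=1$ into the presentation for $j=2$. By (D2), it is given by the stated formulas.
\end{proof}

Let $V_j=D_{j,\infty}(\ZZ)$. This group is abelian; we write it additively, with generators $\tau=\tau(1)$ and $X_e=X_e(1)$. Then $D_{j,\infty}(U)=V_j\otimes U$. By \eqref{eq:checks}, the quotient $\bar V=V_j/\ZZ\tau$ does not depend on $j$, the group $Q_j$ acts on it through $\Gamma$, and homomorphisms from $\bar V$ to an abelian group $T$ are the same as codewords in $T^{\cE}$. Since $f_2=0$, we have $V_2\cong\bar V\oplus\ZZ$ as abelian groups, with $\tau$ generating the second summand. So $\tau$ has infinite order in $V_2$, and by Lemma~\ref{lem:theta} also in $V_1$.

\begin{lemma}\label{lem:stab}
There are edges $e,e'$ such that only finitely many elements of $Q_j$ fix both $X_e$ and $X_{e'}$ in $V_j$.
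\end{lemma}

\begin{proof}
The check map restricts to a bounded equivariant operator $\ell^2(\Gamma)^k\to\ell^2(\Gamma)^{2r}$. As $k>2r$, its kernel has positive von Neumann dimension \cite[Section 1.1]{Luck}. So there are a square-summable codeword $\chi\colon\cE\to\CC$ and an edge $e$ with $\chi(e)\ne0$. If $q$ fixes $X_e$, then $\chi(\bar qe)=\chi(e)$, which leaves finitely many possibilities for $\bar q$. Now take $e'=(1,i)$ with $m_i\ne0$. Since $z^nX_{e'}=X_{e'}+nm_i\tau$, no non-trivial power of $z$ fixes $X_{e'}$.
\end{proof}

\subsection{A triangle of groups}\label{sec:triangle}
Let $\zeta$ be a primitive $11$th root of unity, and put
\[P=\ZZ[\zeta]^3,\qquad P^+=P\oplus P\oplus P,\qquad L=\SL_3(\ZZ).\]
The group $L$ acts on $P$ in the standard way and on $P^+$ diagonally. As an $L$-module, $P=\bigoplus_{a=0}^9\zeta^a\ZZ^3$. For $n\in\ZZ/11$, put $t_n=(\zeta^n-1)/(\zeta-1)\in\ZZ[\zeta]$. Define $L$-equivariant maps
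\begin{align*}
\iota_n&\colon P\to P^+,& u&\mapsto(u,\,t_nu,\,t_n^2u),\\
\beta&\colon P^+\to P^+,&(u_0,u_1,u_2)&\mapsto(u_0,\ u_0+\zeta u_1,\ u_0+2\zeta u_1+\zeta^2u_2).
\end{align*}
For $n\ne n'$, the difference $t_n-t_{n'}=\zeta^{n'}(\zeta^{n-n'}-1)/(\zeta-1)$ is a unit of $\ZZ[\zeta]$. The Vandermonde determinant therefore shows that
\begin{equation}\label{eq:vandermonde}
P^+=\iota_{n_1}(P)\oplus\iota_{n_2}(P)\oplus\iota_{n_3}(P)\quad\text{whenever $n_1,n_2,n_3$ are distinct.}
\end{equation}
From $t_{n+1}=1+\zeta t_n$ we get $\beta\iota_n=\iota_{n+1}$, so $\beta$ has order $11$. Each $\iota_n$ has a left inverse, hence induces an embedding $D_{j,R}(P)\to D_{j,R}(P^+)$.

Given $j$ and $R$, consider the following triangle of groups.
\begin{itemize}
\item $E_1=\langle x_1\rangle$ and $E_2=\langle x_2\rangle$ are cyclic of order $11$, and $E_3=D_{j,R}(P)$.
\item $E_{12}$ is the Heisenberg group over $\ZZ/11$, with standard generators $x_1,x_2$.
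\item For $a=1,2$, the group $E_{a3}$ is $D_{j,R}(P^+)\rtimes E_a$, where $x_a$ acts by $\beta$ and $E_3$ is embedded by $\iota_0$. It is generated by $E_a$ and $E_3$, by \eqref{eq:vandermonde}.
\end{itemize}

\begin{lemma}\label{lem:girth}
The coset graph at $12$ has girth at least $6$, and those at $13$ and $23$ have girth at least $8$.
\end{lemma}

\begin{proof}
In $E_{12}$ we have $E_1\cap E_2=1$. By abelianizing, an alternating relation of length $4$ would have the form $x_1^bx_2^cx_1^{-b}x_2^{-c}=1$ with $b,c\ne0$ in $\ZZ/11$. But this commutator is non-trivial.

In $E_{a3}$, suppose that $d_1x_a^{b_1}\cdots d_hx_a^{b_h}=1$ with $h\le3$, all $d_i\in E_3\setminus\{1\}$ and all $b_i\ne0$ in $\ZZ/11$. Then $\sum b_i=0$, so the partial sums $n_i=b_1+\dots+b_{i-1}$, for $1\le i\le h$, are distinct. The relation reads $\iota_{n_1}(d_1)\cdots\iota_{n_h}(d_h)=1$. By \eqref{eq:vandermonde}, there is $\rho\colon P^+\to P$ with $\rho\iota_{n_1}=\mathrm{id}$ and $\rho\iota_{n_i}=0$ for $i>1$. Applying $\rho$ gives $d_1=1$, a contradiction.
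\end{proof}

As $\frac13+\frac14+\frac14<1$, Theorem~\ref{thm:GS} applies. Let $N_{j,R}$ be the direct limit and $Y$ the associated $\mathrm{CAT}(-1)$ complex. The group $Q_j\times L$ acts on $D_{j,R}(P)$ and on $D_{j,R}(P^+)$, commuting with $\beta$ and with the $\iota_n$. Letting it act trivially on $E_{12}$, we obtain an action on the whole triangle, hence on $N_{j,R}$. Our examples are the groups
\[G_{j,R}=N_{j,R}\rtimes(Q_j\times L).\]
The action of $N_{j,R}$ on $Y$ extends to an isometric action of $G_{j,R}$, in which $Q_j\times L$ fixes the base triangle pointwise.

\subsection{Proof of the main theorem}\label{sec:proof}
The group $G_{j,R}$ is generated by $x_1$, $x_2$, finite generating sets of $Q_j$ and $L$, and the elements $\tau(u),[1,i,u]\in E_3$ with $u$ in a $\ZZ$-basis of $P$.

\begin{proposition}\label{prop:QI}
For every $R\ge R_0$, the groups $G_{1,R}$ and $G_{2,R}$ are bi-Lipschitz equivalent. They are finitely presented if $R<\infty$.
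\end{proposition}

\begin{proof}
By naturality, the isomorphisms $\theta$ of Lemma~\ref{lem:theta} commute with $\iota_0$, $\beta$ and $L$. So they induce an $L$-equivariant isomorphism $\Theta\colon N_{1,R}\to N_{2,R}$ fixing $x_1$ and $x_2$. Define a bijection
\[\Phi\colon G_{1,R}\to G_{2,R},\qquad\Phi(nq\lambda)=\Theta(n)\varphi(q)\lambda\qquad(n\in N_{1,R},\ q\in Q_1,\ \lambda\in L).\]
Let $g=nq\lambda$ and let $t$ be a generator. We compute $\Phi(g)^{-1}\Phi(gt)$.
\begin{itemize}
\item If $t$ is $x_1$, $x_2$, $\tau(u)$ or an element of $L$, it equals $t$.
\item If $t\in Q_1$, it equals $\varphi(q)^{-1}\varphi(qt)$.
\item If $t=[1,i,u]$, then $gt=n[q,i,\lambda u]q\lambda$, and it equals $[1,i,u]\,\tau(w(\bar q,i)u)$.
\end{itemize}
Since $\varphi$ is Lipschitz and $w$ is bounded, only finitely many values occur. So $\Phi$ is Lipschitz. The same computation, with $\varphi^{-1}$ and $-w$, applies to $\Phi^{-1}$.

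Now let $R<\infty$. The group $G_{j,R}$ is obtained from the free product of the three groups $E_{ab}\rtimes(Q_j\times L)$ by identifying the two copies of each of the finitely generated groups $E_a\rtimes(Q_j\times L)$. The group $E_{12}\times Q_j\times L$ is finitely presented. By Lemma~\ref{lem:fp}, so is
\[E_{a3}\rtimes(Q_j\times L)=\big(D_{j,R}(P^+)\rtimes Q_j\big)\rtimes(E_a\times L).\]
Hence $G_{j,R}$ is finitely presented.
\end{proof}

In the next proof, large angles in links force geodesics through prescribed vertices. This is a familiar source of WPD elements, compare \cite{Mar}.

\begin{proposition}\label{prop:AH}
Each $G_{j,R}$ is acylindrically hyperbolic.
\end{proposition}

\begin{proof}
Let $y$ be the vertex of the base triangle with stabilizer $E_{12}\times Q_j\times L$.

\emph{Step 1: two vertices with finite common stabilizer.} Let $u_1,u_2,u_3$ be the standard basis of $\ZZ^3$, and let $e,e'$ be as in Lemma~\ref{lem:stab}. Choose $d\in E_3$ whose image under the equivariant surjection $E_3\to V_j\otimes P$ is
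\[\tau\otimes u_1+\tau\otimes\zeta u_2+\tau\otimes\zeta^2u_3+X_e\otimes\zeta^3u_1+X_{e'}\otimes\zeta^4u_1.\]
These five terms lie in distinct invariant summands $V_j\otimes\zeta^a\ZZ^3$. So if $(q,\lambda)\in Q_j\times L$ fixes $d$, it fixes each term. As $\tau$ has infinite order, the first three give $\lambda=1$. The last two then leave finitely many choices for $q$. Thus $d$ has finite stabilizer in $Q_j\times L$.

There is a retraction $N_{j,R}\to E_{12}$ killing both copies of $D_{j,R}(P^+)$, so $E_3\cap E_{12}=1$. Hence $y'=dy$ is different from $y$, and an element of $Q_j\times L$ fixes $y'$ only if it fixes $d$. Since $Q_j\times L$ has finite index in the stabilizer of $y$, the common stabilizer of $y$ and $y'$ is finite.

\emph{Step 2: a loxodromic element.} Recall that two geodesics issuing from a vertex of $Y$ together form a geodesic if their directions are at distance at least $\pi$ in the link. If this distance is less than $\pi$, it is the angle between them \cite[Chapters I.5 and I.7]{BH}.

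The link of $y$ is the coset graph at $12$, with edges of length $\pi/3$. The centre of $E_{12}$ acts freely on it, with quotient the complete bipartite graph $K_{11,11}$. Let $c\ne1$ be central in $E_{12}$. A path in the link from a point to its image under $c$ projects to an essential loop of $K_{11,11}$. So $c$ moves every point of the link of $y$ by at least $4\pi/3$. The same holds for $c'=dcd^{-1}$ at $y'$.

Put $g=c'c$, and consider the broken geodesic through
\[\dots,\ g^{-1}y',\ y,\ y',\ gy,\ gy',\ g^2y,\ \dots\]
At $y'$, its two directions point to $y$ and to $gy=c'y$. At $gy$, they are the images under $c'$ of the directions at $y$ which point to $y'$ and to $cy'$. So at every break point, the two directions are at distance at least $4\pi/3$ in the link. The broken geodesic is therefore a local geodesic, hence a geodesic line, and $g$ translates it non-trivially.

\emph{Step 3: $g$ is WPD.} Let $\eps>0$ and put $y_\pm=g^{\pm n}y$. Take $n\geq 1$ so large that, seen from $y$ or from $y'$, every point within $\eps$ of $y_\pm$ makes an angle less than $\pi/6$ with $y_\pm$. Suppose that $h\in G_{j,R}$ moves both $y_-$ and $y_+$ by at most $\eps$. In the link of $y$, the directions of $hy_-$ and $hy_+$ are at distance more than $4\pi/3-2\pi/6=\pi$, and similarly in the link of $y'$. So the geodesic $h[y_-,y_+]$ contains $y$ and $y'$.

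Thus $h^{-1}y$ and $h^{-1}y'$ are vertices of $Y$ lying on $[y_-,y_+]$. There are finitely many such vertices, because distinct vertices of $Y$ are uniformly separated. By Step~1, there are finitely many possibilities for $h$.

Finally, $G_{j,R}$ contains $L$, so it is not virtually cyclic.
\end{proof}

\begin{proposition}\label{prop:T}
The group $G_{1,\infty}$ has property (T).
\end{proposition}

\begin{proof}
Here $E_3=V_1\otimes P$ is abelian.

\emph{Step 1: the group $M=E_3\rtimes(Q_1\times L)$ has property (T).} The group $\ZZ^3\rtimes\SL_3(\ZZ)$ is Kazhdan \cite[Section 1.7]{BHV}. For $v\in V_1$, the subgroup $v\otimes P$ is the product of the ten subgroups $v\otimes\zeta^a\ZZ^3$. Each of these generates, together with $L$, a quotient of $\ZZ^3\rtimes\SL_3(\ZZ)$. So $v\otimes P$ has relative property (T) in $M$. This applies in particular to the normal subgroup $\tau\otimes P$, so it is enough to treat the quotient
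\[\bar M=(\bar V\otimes P)\rtimes(Q_1\times L).\]

In $\bar M$, both $W=\sum_iX_{(1,i)}\otimes P$ and the Kazhdan subgroup $Q_1\times L$ have relative property (T). A unitary representation of $\bar M$ with almost invariant vectors therefore contains a $(W,\delta/4)$-invariant unit vector $\xi$ fixed by $Q_1\times L$. The dual group of $\bar V\otimes P$ is the group of codewords with values in the torus $\widehat P$. The spectral measure $\mu$ of $\xi$ is a $\Gamma$-invariant probability measure on it.

In the notation of Lemma~\ref{lem:distance}, $\mu(B_{(1,0)})$ is the squared distance from $\xi$ to the space of $W$-fixed vectors, which is at most $\delta^2/16$. That lemma forces $\mu(\{0\})>0$. So the projection of $\xi$ to the $(\bar V\otimes P)$-fixed vectors is non-zero, and it is fixed by $\bar M$.

\emph{Step 2: angles.} Take any unitary representation of $G_{1,\infty}$, and let $p_a$ be the projection to the $E_a$-fixed vectors. Put $\kappa=\sqrt{2/11}<\frac12$. We claim that $\|p_ap_b\|\le\kappa$ on the orthogonal complement of the $E_{ab}$-fixed vectors.

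For $E_{12}$, it is enough to look at non-trivial irreducible representations. In dimension one, $p_1p_2=0$. The others are realized on $\ell^2(\ZZ/11)$, where the two fixed spaces are spanned by a Dirac mass and by a constant function. There $\|p_1p_2\|=1/\sqrt{11}$.

For $E_{a3}$, let $F_n$ be the projection to the $\iota_n(E_3)$-fixed vectors, and $F$ the projection to the $(V_1\otimes P^+)$-fixed vectors. These projections commute, and by \eqref{eq:vandermonde} the product of any three distinct $F_n$ is $F$. Hence $\sum_nF_n\le2$ on $\ker F$. Let $\eta$ be fixed by $x_a$ and orthogonal to the $E_{a3}$-fixed vectors. Then $F\eta$ is $E_{a3}$-fixed, so $F\eta=0$. Since $x_a$ permutes the $F_n$ cyclically and $p_3=F_0$,
\[\|p_3\eta\|^2=\frac1{11}\sum_n\langle F_n\eta,\eta\rangle\le\frac2{11}\|\eta\|^2.\]
This proves the claim.

\emph{Step 3: conclusion.} We follow the angle criterion of \cite{DJ,EJ}. Put $p'_a=1-p_a$ and $\Delta=p'_1+p'_2+p'_3$. Any two projections satisfy $\|p_a+p_b\|\le1+\|p_ap_b\|$. So by Step~2, the spectrum of $p'_a+p'_b$ is contained in $\{0\}\cup[1-\kappa,2]$, which gives
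\[(p'_a+p'_b)^2\ge(1-\kappa)(p'_a+p'_b).\]
Summing over the three pairs gives $\Delta^2+\Delta\ge2(1-\kappa)\Delta$, that is, $\Delta^2\ge(1-2\kappa)\Delta$. The kernel of $\Delta$ consists of the $N_{1,\infty}$-fixed vectors, and for every vector $\xi$ we obtain
\[(1-2\kappa)\operatorname{dist}(\xi,\ker\Delta)^2\le\sum_{a=1}^3\|\xi-p_a\xi\|^2.\]
The groups $E_1$ and $E_2$ are finite, and $E_3$ has relative property (T) by Step~1. Hence $N_{1,\infty}$ has relative property (T) in $G_{1,\infty}$. The quotient $Q_1\times L$ is Kazhdan, so $G_{1,\infty}$ is too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Increasing $R$ only adds relations, so $G_{1,\infty}$ is the direct limit of the finitely generated groups $G_{1,R}$, $R<\infty$, along surjections. By Proposition~\ref{prop:T} and Theorem~\ref{thm:shalom}, there is a surjection $K\to G_{1,\infty}$ with $K$ finitely presented and Kazhdan. It lifts to a homomorphism $K\to G_{1,R}$ for some finite $R$, and this lift becomes surjective after increasing $R$.

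For such an $R$, the group $G=G_{1,R}$ has property (T). The group $H=G_{2,R}$ maps onto $Q_2$, hence onto $\ZZ$. The remaining assertions are Propositions~\ref{prop:QI} and~\ref{prop:AH}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
An acylindrically hyperbolic group has a largest finite normal subgroup \cite[Theorem 2.24]{DGO}, and the quotient by it is again acylindrically hyperbolic \cite[Lemma 5.10]{Hull}. Replace $G$ and $H$ by these quotients. They are still finitely presented and quasi-isometric, the first is Kazhdan, and the second maps onto $\ZZ$. Having no non-trivial finite normal subgroup, they are $C^*$-simple and not inner amenable \cite[Theorem 2.35]{DGO}. Their infinite commensurated subgroups are acylindrically hyperbolic \cite[Corollary 1.5]{Osin}, hence non-amenable. In particular, their amenable radicals are finite, hence trivial.
\end{proof}

\subsection{The role of the centre}\label{sec:centre}
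The element $z$ is still responsible for the difference between $G$ and $H$, but it is far from central: by (D2), it acts on $V_j$ as a transvection of infinite order. This is what makes the common stabilizer in Proposition~\ref{prop:AH} finite.

\begin{remark}
The quasi-isometry $\varphi$ slides the cosets of $\langle z\rangle$ by different amounts. The obvious way to let $z$ act non-trivially, compatibly with this sliding, is to attach independent generators to the cosets, that is, to omit (D4). But then $\bar M$ is essentially a wreath product over $\Gamma$, and Bernoulli measures of small density show that it is not Kazhdan. The relations (D4) exclude such measures (Lemma~\ref{lem:distance}). They also constrain the sliding, and Lemma~\ref{lem:solve} shows that the constraints can be met at a bounded cost.
\end{remark}

\begin{remark}
Property (T) is an ME invariant \cite{Fur}. So $G$ and $H$ are not measure equivalent, and they are not lattices in a common second countable locally compact group. Also, $G$ has a fixed point whenever it acts on a tree or on a $\mathrm{CAT}(0)$ cube complex, whereas $H$ does not. For \emph{proper} actions on cube complexes, Fournier-Facio and Genevois \cite{FFG} disproved QI invariance using central extensions, and asked for centre-free examples. Our groups do not answer that question, since both contain $\SL_3(\ZZ)$.
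\end{remark}

\appendix
\section{The local checks}

We prove Proposition~\ref{prop:matrix} by a random choice. Throughout, a \emph{random matrix} has independent entries, uniformly distributed in $\{-1,0,1\}$. The estimate behind (c) is a standard one, going back to Kashin \cite{Kas}. For (a) and (b), we have to deal with all primes at once.

\begin{lemma}\label{lem:onto}
A random $a\times b$ matrix fails to map $\ZZ^b$ onto $\ZZ^a$ with probability at most $2(1+a^2)(2/3)^{\lfloor b/2\rfloor-a}$.
\end{lemma}

\begin{proof}
Put $b'=\lfloor b/2\rfloor$; we may assume $b'\ge a$. In any field, a random entry takes a given value with probability at most $2/3$. A vector in an $h$-dimensional subspace is determined by $h$ suitable coordinates. So a random vector of length $b'$ lies in such a subspace with probability at most $(2/3)^{b'-h}$. Exposing the rows one at a time, we see that a random $a\times b'$ matrix has rank less than $a$ over a given field with probability at most
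\[\sum_{h<a}(2/3)^{b'-h}\le2(2/3)^{b'-a}.\]

Take two disjoint blocks of $b'$ columns. If the first block has rank $a$ over $\QQ$, it has a non-zero $a\times a$ minor. This minor has absolute value at most $a!$, hence at most $a^2$ prime divisors. Suppose that the second block, which is independent of the first, has rank $a$ modulo each of these primes. Then the whole matrix has rank $a$ modulo every prime, so it is onto. A union bound gives the result.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:matrix}]
Let $A$ be a random $r\times k$ matrix with $r\le k$. There is an absolute constant $C$ such that $\|A\|_{\ell^2\to\ell^2}\le C\sqrt k$ with probability tending to $1$ as $k\to\infty$ \cite[Theorem 4.4.5]{Ver}. Fix $\rho\in(0,\frac14)$ with $\rho\log(1+128C)<\frac1{128}$, and take $r=\lfloor\rho k\rfloor$. We show that, if $\delta$ is small enough, each of (a), (b) and (c) holds for all $J$ with probability tending to $1$.

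\emph{Condition (c).} Fix a Euclidean unit vector $y\in\RR^r$. The $k$ coordinates of $A^Ty$ are independent, with second moment $2/3$ and fourth moment at most $4/3$. By the Paley--Zygmund inequality, each has absolute value at least $\frac12$ with probability at least $\frac{25}{192}>\frac18$. By Hoeffding's inequality, at least $k/16$ of them do, except with probability at most $e^{-k/128}$. In that case $\|A^Ty\|_1\ge k/32$.

The unit sphere of $\RR^r$ has a $\frac1{64C}$-net with at most $(1+128C)^r$ points. By the choice of $\rho$, with probability tending to $1$ the last inequality holds on the whole net. Together with $\|A^T(y-y')\|_1\le Ck\|y-y'\|_2$, this gives
\[\|A^Ty\|_1\ge\frac k{64}\|y\|_2\qquad\text{for all }y\in\RR^r.\]
Assume $C\sqrt\delta\le\frac1{192}$. For $|J|\le\delta k$, the Cauchy--Schwarz inequality yields
\[\|A_J^Ty\|_1\le C\sqrt\delta\,k\|y\|_2\le\tfrac13\|A^Ty\|_1,\qquad\text{hence}\qquad\|A_J^Ty\|_1\le\tfrac12\|A_{J^c}^Ty\|_1.\]
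The two sides of the last inequality are the support functions of the compact convex sets $A_J[-1,1]^J$ and $A_{J^c}[-\frac12,\frac12]^{J^c}$. So the first set is contained in the second, which is (c).

\emph{Conditions (a) and (b).} Condition (a) says that $A_J^T\colon\ZZ^r\to\ZZ^J$ is onto. Assume $\delta\le\rho/4$. By Lemma~\ref{lem:onto}, for a given $J$, each of (a) and (b) fails with probability at most $2(1+k^2)(2/3)^{\rho k/4-2}$. There are at most $(e/\delta)^{\delta k}$ sets $J$ to consider. It therefore suffices to require in addition that $\delta\log(e/\delta)<\frac\rho4\log\frac32$.
\end{proof}

\begin{thebibliography}{CCKW}

\bibitem[BHV]{BHV} B.~Bekka, P.~de la Harpe and A.~Valette, \emph{Kazhdan's property (T)}, Cambridge University Press, 2008.

\bibitem[BF]{BF} M.~Bestvina and K.~Fujiwara, \emph{Bounded cohomology of subgroups of mapping class groups}, Geom. Topol. 6 (2002).

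\bibitem[BH]{BH} M.~Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem[CCKW]{CCKW} P.-E.~Caprace, M.~Conder, M.~Kaluba and S.~Witzel, \emph{Hyperbolic generalized triangle groups, property (T) and finite simple quotients}, arXiv:2011.09276.

\bibitem[Car]{Car} M.~Carette, \emph{The Haagerup property is not invariant under quasi-isometry}, with appendices by K.~Whyte and by S.~Arnt, T.~Pillon and A.~Valette, arXiv:1403.5446.

\bibitem[DGO]{DGO} F.~Dahmani, V.~Guirardel and D.~Osin, \emph{Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces}, Mem. Amer. Math. Soc. 245 (2017).

\bibitem[DJ]{DJ} J.~Dymara and T.~Januszkiewicz, \emph{Cohomology of buildings and their automorphism groups}, Invent. Math. 150 (2002).

\bibitem[EJ]{EJ} M.~Ershov and A.~Jaikin-Zapirain, \emph{Property (T) for noncommutative universal lattices}, Invent. Math. 179 (2010).

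\bibitem[FFG]{FFG} F.~Fournier-Facio and A.~Genevois, \emph{No quasi-isometric rigidity for proper actions on CAT(0) cube complexes}, arXiv:2208.07102.

\bibitem[Fur]{Fur} A.~Furman, \emph{Gromov's measure equivalence and rigidity of higher rank lattices}, Ann. of Math. 150 (1999).

\bibitem[Hul]{Hull} M.~Hull, \emph{Small cancellation in acylindrically hyperbolic groups}, Groups Geom. Dyn. 10 (2016).

\bibitem[Kas]{Kas} B.~Kashin, \emph{Diameters of some finite-dimensional sets and classes of smooth functions}, Izv. Akad. Nauk SSSR Ser. Mat. 41 (1977).

\bibitem[L\"uc]{Luck} W.~L\"uck, \emph{$L^2$-invariants: theory and applications to geometry and $K$-theory}, Springer, 2002.

\bibitem[Mar]{Mar} A.~Martin, \emph{On the acylindrical hyperbolicity of the tame automorphism group of $\mathrm{SL}_2(\mathbf C)$}, Bull. Lond. Math. Soc. 49 (2017).

\bibitem[Osi]{Osin} D.~Osin, \emph{Acylindrically hyperbolic groups}, Trans. Amer. Math. Soc. 368 (2016).

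\bibitem[PW]{PW} P.~Papasoglu and K.~Whyte, \emph{Quasi-isometries between groups with infinitely many ends}, Comment. Math. Helv. 77 (2002).

\bibitem[Sha]{Sha} Y.~Shalom, \emph{Rigidity of commensurators and irreducible lattices}, Invent. Math. 141 (2000).

\bibitem[SS]{SS} M.~Sipser and D.~Spielman, \emph{Expander codes}, IEEE Trans. Inform. Theory 42 (1996).

\bibitem[Sta]{Sta} J.~Stallings, \emph{Non-positively curved triangles of groups}, in: Group theory from a geometrical viewpoint (Trieste, 1990), World Scientific, 1991.

\bibitem[Tan]{Tan} R.~M.~Tanner, \emph{A recursive approach to low complexity codes}, IEEE Trans. Inform. Theory 27 (1981).

\bibitem[Ver]{Ver} R.~Vershynin, \emph{High-dimensional probability}, Cambridge University Press, 2018.

\end{thebibliography}

\end{document}
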